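\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\pd}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\Ap}{\mathcal{A}_{\mathrm{prin}}}
\newcommand{\Ar}{\mathcal{A}_{\mathrm{rem}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{prop}{Proposition}[section]
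\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defn}[prop]{Definition}

\title[Purely elastic Taylor vortices]{Existence of purely elastic traveling and standing waves in the Taylor--Couette flow of an Oldroyd-B fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that elasticity alone generates time-periodic vortices in a fluid sheared between two rotating cylinders. The fluid obeys the Oldroyd-B equations with no inertia and no stress diffusion. For every ratio of the radii and every ratio of solvent to polymer viscosity, we show that Couette flow is linearly unstable at all large Weissenberg numbers, and that branches of axisymmetric traveling and standing waves bifurcate from it at every sufficiently short axial wavelength. For narrow gaps we also obtain both branches at the critical wavelength of the theory of Larson, Shaqfeh, and Muller. As far as we know, this is the first proof that the purely elastic Taylor--Couette instability produces solutions of the nonlinear equations.

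The polymer stress is transported without smoothing, so the linearized equations lose derivatives. We overcome this with the method that Stevenson and Tice devised for compressible traveling waves: the transport operator is kept in the principal part, this part is inverted on spaces adapted to the background flow, and a Nash--Moser theorem on a finite scale of spaces is applied. The new ingredients are an accretivity estimate for the coupling of stress and velocity, and a spectral analysis that is valid for gaps of any width.
\end{abstract}

\maketitle

\section{Introduction}

A Newtonian liquid between rotating cylinders forms Taylor vortices because of its inertia, and the existence of these vortices has been a theorem since the 1960s. A polymer solution forms oscillating vortices even when its inertia is negligible. This \emph{purely elastic} instability is the standard example of the way tension in curved streamlines destabilizes a flow. It has been measured and computed many times. To our knowledge, however, it has not been proved that the nonlinear equations of motion possess the oscillating solutions. The purpose of this paper is to supply such a proof.

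Sections~\ref{sec:dyn} and~\ref{sec:waves} describe the equations and the solutions we seek, and Section~\ref{sec:prev} reviews the literature. In Section~\ref{sec:reform} we rewrite the problem as one equation for the stress. The results appear in Section~\ref{sec:main}, the plan of the proof in Section~\ref{sec:strategy}, and our notation in Section~\ref{sec:notation}.

\subsection{Dynamics and the Couette equilibrium}\label{sec:dyn}

Let $(r,\theta,z)$ be cylindrical coordinates. The fluid fills the region $R_1<r<R_2$, where $R_1>0$, and the walls rotate with angular velocities $\Omega_1,\Omega_2$. The velocity $u$, pressure $p$, and symmetric conformation tensor $C$ satisfy the inertialess Oldroyd-B system
\begin{equation}\label{OB}
\begin{cases}
\eta_s\Delta u-\nabla p+\eta_p\lambda^{-1}\dv C=0,\qquad \dv u=0,\\
\pd_tC+u\cdot\nabla C-(\nabla u)C-C(\nabla u)^{\mathrm t}=-\lambda^{-1}(C-I),\\
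u=R_i\Omega_ie_\theta\quad\text{on }\{r=R_i\},\ i=1,2.
\end{cases}
\end{equation}
Here $(\nabla u)_{ij}=\pd_ju_i$. The positive constants $\eta_s$, $\eta_p$, $\lambda$ are the solvent viscosity, the polymer viscosity, and the relaxation time. We write
\[
\beta=\frac{\eta_s}{\eta_s+\eta_p}\in(0,1),\qquad G=1-\beta,\qquad \gamma=G/\beta .
\]
Couette flow is the steady solution with $u=r\Omega_c(r)e_\theta$, where $\Omega_c$ is the affine function of $r^{-2}$ that matches the boundary data. The nonzero components of its conformation tensor are $C_{rr}=C_{zz}=1$, $C_{r\theta}=\lambda r\Omega_c'$, and $C_{\theta\theta}=1+2(\lambda r\Omega_c')^2$. Its strength is measured by the Weissenberg number
\[
W=\lambda|R_1\Omega_c'(R_1)|=\frac{2\lambda R_2^2\,|\Omega_1-\Omega_2|}{R_2^2-R_1^2}.
\]

\subsection{Traveling and standing waves}\label{sec:waves}

We look for axisymmetric solutions with no net axial flux, for which $u$, $C$, and $\nabla p$ have period $2\pi/\alpha$ in $z$. We measure length in units of $1/\alpha$ and time in units of $\lambda$. The meridional cross section then becomes
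\[
\mathcal D=(R,R+\ell)\times\T,\qquad R=\alpha R_1,\quad \ell=\alpha(R_2-R_1),\quad \T=\R/2\pi\mathbb Z .
\]
A \emph{traveling wave} of frequency $\omega$ depends on $(t,z)$ only through $\omega t+z$. A \emph{standing wave} has period $2\pi/\omega$ in time and is invariant under reflection in the plane $z=0$. If $\eta_p=0$, then $u$ solves the Stokes equations and must be the Couette velocity. Every wave found below is therefore created by elastic stress.

\subsection{Previous work}\label{sec:prev}

For Newtonian fluids, Taylor vortices were constructed by Velte~\cite{V}, among others. The book of Chossat and Iooss~\cite{CI} describes the extensive theory that followed.

Larson, Shaqfeh, and Muller~\cite{LSM} observed the inertialess instability and explained it by a linear analysis of the Oldroyd-B model in the formal narrow gap limit. Their reduced eigenvalue problem is, up to normalization, the leading part of~\eqref{Dj} below. Finite gaps were studied numerically in~\cite{SML}. Time-periodic states of finite amplitude were computed by Northey, Armstrong, and Brown~\cite{NAB}, and the traveling and standing branches were studied by Avgousti and Beris~\cite{AB}. Computations also indicate that nonaxisymmetric modes can become unstable first~\cite{AB2}. At higher Weissenberg numbers, curved flows of polymer solutions exhibit elastic turbulence~\cite{GrS}.

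The rigorous theory is surveyed by Renardy and Thomases~\cite{RT}. Steady and time-periodic flows driven by small forces were constructed by Renardy~\cite{R85} and by Guillop\'e and Saut~\cite{GuS}. These are perturbations of the rest state. The closest rigorous work we know is Renardy's center manifold theorem for hyperbolic equations~\cite{R92}, which he applied to the viscoelastic B\'enard problem. There the base state is at rest and the instability is driven by buoyancy. In our problem the base state carries a large elastic stress, and this stress is the cause of the instability.

A similar loss of derivatives occurs in the continuity equation of a compressible fluid. Kagei and Nishida~\cite{KN} overcame it in proving that traveling waves bifurcate from compressible Poiseuille flow. Stevenson and Tice~\cite{ST} overcame it for forced traveling waves with a free boundary, and it is their method that we adapt. We also use the standard rescaling of the Hopf theorem~\cite{CR} and the restriction to symmetry classes of Golubitsky and Stewart~\cite{GS}.

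\subsection{Stress reformulation}\label{sec:reform}

From now on $\nabla$, $\dv$, and $\Delta$ denote the \emph{flat} operators in the variables $(r,z)$, and $\curl v=\pd_rv_z-\pd_zv_r$. Write
\[
u=v+r\Omega e_\theta,\qquad C=A+r(B\otimes e_\theta+e_\theta\otimes B)+r^2He_\theta\otimes e_\theta,
\]
where the vectors $v,B$ and the symmetric matrix $A$ have only $r$ and $z$ components. The quantities $A,B,H$ are the contravariant components of $C$, and the left side of the constitutive law is a Lie derivative. With $D_t=\pd_t+v\cdot\nabla$, that law therefore reads
\[
D_tA-(\nabla v)A-A(\nabla v)^{\mathrm t}=I-A,\quad D_tB-(\nabla v)B=A\nabla\Omega-B,\quad D_tH=2B\cdot\nabla\Omega+r^{-2}-H.
\]
The momentum balance is
\begin{equation}\label{mom}
\beta\Big(\Delta v+\frac{\pd_rv}{r}-\frac{v_r}{r^2}e_r\Big)+G\Big(\dv A+\frac{Ae_r}{r}-rHe_r\Big)=\nabla p,\qquad \dv\big(r^3(\beta\nabla\Omega+GB)\big)=0 .
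\end{equation}
We have $\Omega_c'=\kappa g$, where $g=(R/r)^3$ and $|\kappa|=W/R$. Our bifurcation parameter is
\begin{equation}\label{mu}
\mu=2GR\kappa^2=2GW^2/R .
\end{equation}
Introduce the stress perturbation $\Sigma=(a,b,h)$, which has six components, and the scalars $\psi,\zeta$ by
\[
A=I+a,\quad B=\kappa(ge_r+b),\quad H=r^{-2}+2\kappa^2g^2+h,\quad \Omega=\Omega_c+\kappa\zeta,\quad v=(-\pd_z\psi,\ \pd_r\psi+\psi/r).
\]
Let $E=\Delta+r^{-1}\pd_r-r^{-2}$. After taking the curl of its first equation, \eqref{mom} becomes
\begin{equation}\label{ell}
\begin{cases}
\beta E^2\psi+G\curl(\dv a+r^{-1}ae_r)+Gr\pd_zh=0,&\psi=\pd_r\psi=0\text{ on }\pd\mathcal D,\\
\dv\big(r^3(\beta\nabla\zeta+Gb)\big)=0,&\zeta=0\text{ on }\pd\mathcal D .
\end{cases}
\end{equation}
Thus $v=v(\Sigma)$ and $\zeta=\zeta(\Sigma)$ are linear functions of the stress. The whole problem reduces to
\begin{equation}\label{main}
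\pd_t\Sigma+\Sigma+\cA_\mu\Sigma+\cQ_\mu(\Sigma,\Sigma)=0,\qquad \cQ_\mu(\Sigma,\Sigma')=v(\Sigma)\cdot\nabla\Sigma'+\cB_\mu(\Sigma,\Sigma'),
\end{equation}
where $\kappa^2=\mu/(2GR)$ and
\begin{equation}\label{AB}
\cA_\mu\Sigma=-\begin{pmatrix}\nabla v+(\nabla v)^{\mathrm t}\\ -g'v_re_r+g\pd_rv+\nabla\zeta+gae_r\\ 2r^{-3}v_r+2\kappa^2g(-2g'v_r+b_r+\pd_r\zeta)\end{pmatrix},\qquad
\cB_\mu(\Sigma,\Sigma')=-\begin{pmatrix}(\nabla v)a'+a'(\nabla v)^{\mathrm t}\\ (\nabla v)b'+a'\nabla\zeta\\ 2\kappa^2b'\cdot\nabla\zeta\end{pmatrix}.
\end{equation}
Both operators are affine in $\mu$. They commute with translations in $z$ and with the reflection $\Sigma(r,z)\mapsto J\Sigma(r,-z)$, where $J$ changes the signs of $a_{rz}$ and $b_z$.

\subsection{Statement of main results}\label{sec:main}

After time is rescaled by the frequency, a wave is a function of $(t,r,z)\in\T\times\mathcal D$. We say that such a function is of \emph{traveling type} if it depends only on $(r,t+z)$, and of \emph{standing type} if it is invariant under the reflection.

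\begin{defn}[Bifurcation point]\label{def:bif}
A pair $(W_*,\omega_*)\in(0,\infty)^2$ is a bifurcation point if there is a smooth $\psi_*\neq0$ such that the following hold for each of the two types.
\begin{enumerate}
\item There is a smooth $X_*$ of that type whose stream function is $\RE(\psi_*(r)e^{i(t+z)})$ in the traveling case and $\RE(\psi_*(r)e^{it})\sin z$ in the standing case.
\item For every $k\ge4$ there are $\ep_k>0$ and a $C^1$ curve
\[
(-\ep_k,\ep_k)\ni\ep\mapsto(W(\ep),\omega(\ep),Y(\ep))\in\R\times\R\times H^1(\T;H^k(\mathcal D)),
\]
equal to $(W_*,\omega_*,0)$ at $\ep=0$, with $Y(\ep)$ of that type.
\item The function $\Sigma(t)=\ep\,(X_*+Y(\ep))(\omega(\ep)t)$ solves~\eqref{main} at Weissenberg number $W(\ep)$.
\end{enumerate}
\end{defn}

The location of the bifurcation points is expressed through the functions
\begin{equation}\label{chi}
\chi(\sigma)=\frac{1+2\beta+4\beta\sigma+\beta\sigma^2}{(1+\sigma)^2(1+\beta\sigma)^2},\qquad
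\fs(\ell)=\sup_{0\ne\varphi\in H^2_0((0,\ell);\C)}\frac{\IM\int\varphi'\bar\varphi}{\int|\varphi-\varphi''|^2}.
\end{equation}
Let $\omega_0$ be the least positive zero of $\omega\mapsto\RE\chi(i\omega)$ (see Lemma~\ref{lem:chi}), and let $\chi_0=|\chi(i\omega_0)|$. Put $\fm_*=3\sqrt3/16$ and $\mathfrak a_k=(225/4)^{1/3}|a_k|$, where $a_k$ is the $k$th zero of the Airy function.

\begin{mainthm}[Arbitrary gaps; proved in Section~\ref{sec:pde}]\label{T1}
Fix any $\beta\in(0,1)$ and any ratio $R_2/R_1>1$. For all sufficiently large $R=\alpha R_1$ there is a bifurcation point $(W_*,\omega_*)$, and as $R\to\infty$
\[
W_*^2=\frac{R}{2G\chi_0\fm_*}\big(1+\mathfrak a_1R^{-2/3}+o(R^{-2/3})\big),\qquad \omega_*=\omega_0+O(R^{-1}).
\]
\end{mainthm}

\begin{mainthm}[Narrow gaps; proved in Section~\ref{sec:pde}]\label{T2}
Fix any $\beta\in(0,1)$ and any $\ell>0$ such that
\begin{equation}\label{adm}
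\fs(j\ell)<j\,\fs(\ell)\quad\text{for all integers }j\ge2 .
\end{equation}
For all sufficiently large $R$ there is a bifurcation point $(W_*,\omega_*)$, and as $R\to\infty$
\[
W_*^2\,\frac{R_2-R_1}{R_1}=\frac{\ell}{2G\chi_0\fs(\ell)}+O(R^{-1}),\qquad\omega_*=\omega_0+O(R^{-1}).
\]
\end{mainthm}

Some comments are in order. First, Plancherel's theorem gives $\fs\le\max_\xi\xi(1+\xi^2)^{-2}=\fm_*$. Slowly modulated exponentials show that $\fs(\ell)\to\fm_*$ as $\ell\to\infty$, so~\eqref{adm} holds for all large $\ell$. Moreover, $\fs$ is continuous and positive, and $\fs(\ell)\lesssim\ell^3$. Hence $\ell/\fs(\ell)$ attains its minimum, and~\eqref{adm} holds at the largest minimizer. Theorem~\ref{T2} therefore covers the bottom of the neutral curve in the narrow gap theory of~\cite{LSM}.

Second, largeness of $R$ is needed only to locate a critical eigenvalue. Theorem~\ref{thm:abstract} shows, in any geometry, that a simple nonresonant crossing produces both branches.

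Third, our results concern axisymmetric flows with $\eta_s>0$ and no inertia. We do not determine the direction or stability of the branches, and we do not claim that they are the first to appear as $W$ increases.

\begin{maincor}[Proved in Section~\ref{sec:pde}]\label{C3}
For every $\beta\in(0,1)$ and $R_2/R_1>1$ the following hold.
\begin{enumerate}
\item System~\eqref{OB} has classical traveling wave solutions and classical standing wave solutions that are nonconstant in $t$ and $z$ and have positive definite $C$.
\item For every sufficiently large $W$, the linearization of~\eqref{OB} at Couette flow has a smooth, axially periodic, exponentially growing solution.
\end{enumerate}
\end{maincor}

\subsection{Summary of strategy and layout of paper}\label{sec:strategy}

\textbf{The difficulties.} The term $v\cdot\nabla\Sigma$ loses a derivative, and the inverse of the linear part of~\eqref{main} regains no spatial derivatives. So the usual Hopf theorem does not apply. The linearization at a nearby state contains $w\cdot\nabla$ for a small field $w$, and its natural domain depends on $w$. In addition, $\cA_\mu$ is a nonlocal operator of order zero that is neither small nor compact. Finally, the eigenvalue problem for Couette flow is not self-adjoint and has variable coefficients.

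\textbf{Nash--Moser framework.} The first difficulty is the one met in~\cite{ST}. We regard a time-periodic stress as the solution of a steady transport equation on $\T\times\mathcal D$, keep the full transport operator in the principal part, and use the inverse function theorem of~\cite{ST}. Damping dominates stretching in only finitely many Sobolev spaces at a given amplitude, so it is important that this theorem needs inverses on only a finite range of the scale. It is recalled in Section~\ref{sec:NM} and set up in Section~\ref{sec:nonlin}.

\textbf{Linear analysis.} Up to a smoothing operator, $\cA_\mu$ is block triangular, and its diagonal blocks are nonnegative multiples of orthogonal projections in $L^2$. These projections commute with tangential derivatives. On normal derivatives they act, to leading order, as constant projections. This plays the role that the identity of Matsumura and Nishida~\cite{MN} plays in~\cite{ST}. It lets us invert the principal part in Section~\ref{sec:transport} and the full derivative in Section~\ref{sec:lin}.

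\textbf{Spectral analysis.} In Section~\ref{sec:spec} we reduce the eigenvalue problem to a self-adjoint one with an error $O(R^{-1})$. For wide gaps the relevant eigenfunctions concentrate near the inner wall, and their eigenvalues are separated by a multiple of $R^{-2/3}$, which exceeds the error. Section~\ref{sec:concl} assembles the proofs.

\subsection{Conventions of notation}\label{sec:notation}

We write $H^s=H^s(\mathcal D)$ for functions with any number of components, with norm $\|\cdot\|_s$. Matrices carry the Frobenius inner product. We set $\X^s=L^2(\T;H^s)$, with norm $|\cdot|_s$, and $[w]_s=\sup_t\|w(t)\|_s$. All Sobolev indices are integers, and $\langle x\rangle=(1+x^2)^{1/2}$. In Sections~\ref{sec:nonlin}--\ref{sec:lin}, implicit constants may depend on $\beta,R,\ell$, the base point of the bifurcation, and the indices. In Section~\ref{sec:spec} they are independent of $R$ and of the Fourier mode unless we say otherwise.

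\section{The Nash--Moser inverse function theorem}\label{sec:NM}

By a \emph{Hilbert scale} we mean the family of domains of the powers $\Lambda^s$, $0\le s\le N$, of a self-adjoint operator $\Lambda\ge1$. The spectral projections $\mathbf 1_{[1,2^j)}(\Lambda)$ make such a scale LP-smoothable in the sense of~\cite[Definition 2.11]{ST}. The next statement is therefore a special case of~\cite[Theorems 2.21 and 2.24]{ST}, with a loss of two derivatives.

\begin{thm}[Stevenson--Tice]\label{thm:NM}
Let $s_0\ge2$, $n=2s_0+5$, $M>2n+2-s_0$, and $N=M+2$. Let $\{\E^s\}_{s=0}^N$ and $\{\F^s\}_{s=0}^N$ be Hilbert scales, let $\mathcal O$ be an open ball about $0$ in $\E^{s_0}$, and let $\Psi:\mathcal O\to\F^{s_0-2}$ satisfy $\Psi(0)=0$. Assume the following.
\begin{enumerate}
\item For $s_0-2\le s\le N-2$, the map $\Psi:\mathcal O\cap\E^{s+2}\to\F^s$ is $C^2$, and
\[
\|D^2\Psi(U)[V,V']\|_{\F^s}\lesssim\|V\|_{\E^{s+2}}\|V'\|_{\E^{s_0}}+\|V\|_{\E^{s_0}}\|V'\|_{\E^{s+2}}+\langle\|U\|_{\E^{s+2}}\rangle\|V\|_{\E^{s_0}}\|V'\|_{\E^{s_0}} .
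\]
\item There is $\rho_0>0$ such that for every $U\in\mathcal O\cap\E^N$ with $\|U\|_{\E^{s_0}}<\rho_0$ there is a bounded linear map $L(U):\F^{s_0}\to\E^{s_0}$ with $D\Psi(U)L(U)=I$ on $\F^{s_0}$, with $L(U)D\Psi(U)=I$ on $\E^{s_0+2}$, and with
\[
\|L(U)F\|_{\E^s}\lesssim\|F\|_{\F^s}+\langle\|U\|_{\E^{s+2}}\rangle\|F\|_{\F^{s_0}}\quad\text{for }s_0\le s\le M .
\]
\end{enumerate}
Then on a ball about $0$ in $\F^n$ the map $\Psi$ has a right inverse $\Psi^{-1}$ with $\|\Psi^{-1}(F)\|_{\E^n}\lesssim\|F\|_{\F^n}$. It is differentiable as a map into $\E^{n-2}$, and $(F,F')\mapsto D\Psi^{-1}(F)F'\in\E^{n-2}$ is continuous.
\end{thm}

\section{Nonlinear analysis}\label{sec:nonlin}

\subsection{The velocity and the principal part}

Define
\[
\mathfrak D\varphi=\begin{pmatrix}-2\pd_r\pd_z\varphi&(\pd_r^2-\pd_z^2)\varphi\\(\pd_r^2-\pd_z^2)\varphi&2\pd_r\pd_z\varphi\end{pmatrix},\qquad
\mathfrak D^*a=\curl\dv a=(\pd_r^2-\pd_z^2)a_{rz}+\pd_r\pd_z(a_{zz}-a_{rr}).
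\]
Then $\mathfrak D^*\mathfrak D=\Delta^2$, and $\int a:\mathfrak D\varphi=2\langle\mathfrak D^*a,\varphi\rangle$ for $\varphi\in H_0^2$. By the Lax--Milgram lemma and elliptic regularity~\cite{LM}, for $s\ge0$ the operators $E^2$ and $\Delta^2$ are isomorphisms $H^{s+2}\cap H^2_0\to H^{s-2}$. Likewise $\dv(r^3\nabla\,\cdot)$ and $\Delta$ are isomorphisms $H^{s+1}\cap H_0^1\to H^{s-1}$. Using these inverses, set
\[
\Pi_1=\mathfrak D(\Delta^2)^{-1}\mathfrak D^*,\qquad\Pi_2=\nabla\Delta^{-1}\dv .
\]
These are the orthogonal projections in $L^2$ onto $\mathfrak DH^2_0$ and $\nabla H^1_0$. They are bounded on each $H^s$ and commute with $\pd_z$.

\begin{lem}[Splitting of the linear part]\label{lem:split}
For every $s\ge0$ the following hold.
\begin{enumerate}
\item The map $\Sigma\mapsto(v,\zeta)$ is bounded from $H^s$ to $H^{s+1}$, and $v=0$ on $\pd\mathcal D$.
\item We have $\cA_\mu=\Ap+\Ar$, where $\Ar:H^s\to H^{s+1}$ is bounded. The operator $\Ap$ is bounded on $H^s$ and is block lower triangular with respect to $(a,b,h)$, with diagonal $(\gamma\Pi_1,\gamma\Pi_2,0)$.
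\end{enumerate}
\end{lem}

\begin{proof}
The first item follows from~\eqref{ell}. For the second, let
\[
\psi^\flat=-\gamma(\Delta^2)^{-1}\mathfrak D^*a,\qquad v^\flat=(-\pd_z\psi^\flat,\pd_r\psi^\flat),\qquad\zeta^\flat=-\gamma\Delta^{-1}\dv b .
\]
By~\eqref{ell}, $\Delta^2(\psi-\psi^\flat)$ involves at most three derivatives of $\psi$ and one of $(a,h)$, so it lies in $H^{s-1}$. Similarly, $\Delta(\zeta-\zeta^\flat)=-3r^{-1}(\pd_r\zeta+\gamma b_r)\in H^s$. Hence $\Sigma\mapsto(v-v^\flat,\zeta-\zeta^\flat)$ is bounded from $H^s$ to $H^{s+2}$. Comparing with~\eqref{AB}, we see that
\[
\Ap\Sigma=\big(\gamma\Pi_1a,\ \ \gamma\Pi_2b-g\pd_rv^\flat-gae_r,\ \ -2\kappa^2g(b_r+\pd_r\zeta^\flat)\big)
\]
has the required properties.
\end{proof}

\subsection{The nonlinear operator}

Let $\cA_{\mu,j}$ be the operator that $\cA_\mu$ induces on functions $X(r)e^{ijz}$ with $X\in L^2((R,R+\ell);\C^6)$.

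\begin{defn}[Spectral hypotheses]\label{def:S}
A pair $(\omega_*,\mu_*)\in(0,\infty)^2$ satisfies the spectral hypotheses if the following hold.
\begin{enumerate}
\item Nonresonance: $im\omega_*+1+\cA_{\mu_*,j}$ is injective for all $(m,j)\in\mathbb Z^2\setminus\{\pm1\}^2$.
\item Simplicity: the kernel of $i\omega_*+1+\cA_{\mu_*,1}$ is spanned by a smooth function $X_\circ$ whose stream function $\psi_*$ is not zero.
\item Transversality: if $\dot\omega,\dot\mu\in\R$ and $(i\dot\omega+\dot\mu\,\pd_\mu\cA_{\mu,1})X_\circ$ lies in the range of $i\omega_*+1+\cA_{\mu_*,1}$, then $\dot\omega=\dot\mu=0$.
\end{enumerate}
\end{defn}

Until the end of Section~\ref{sec:lin} we assume these hypotheses, fix one of the two types, and take $\Ap,\Ar$ at $\mu=\mu_*$. According to the type, put
\[
X_*=\RE\big(X_\circ e^{i(t+z)}\big)\qquad\text{or}\qquad X_*=\RE\Big(\tfrac{1}{2i}e^{it}\big(X_\circ e^{iz}+JX_\circ e^{-iz}\big)\Big).
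\]
The modes $(\pm1,\pm1)$ are related by reflection and complex conjugation. Expanding in Fourier series therefore shows that, among real functions of the given type,
\begin{equation}\label{kernel}
\ker(\omega_*\pd_t+1+\cA_{\mu_*})=\operatorname{span}\{X_*,\pd_tX_*\}.
\end{equation}

Fix $s_0\ge4$ and $n,M,N$ as in Theorem~\ref{thm:NM}. Using only real functions of the given type, define
\[
\E^s=H^1(\T;H^s)\times\R^3,\qquad\F^s=\X^{s+1}\times\R^3\qquad(0\le s\le N).
\]
These are Hilbert scales up to equivalence of norms. Indeed, define $\Lambda\ge1$ on $L^2(\mathcal D)$ by requiring $\Lambda^{N+1}$ to have domain $H^{N+1}$ and $\|\Lambda^{N+1}f\|_0=\|f\|_{N+1}$. By interpolation~\cite{LM}, the domain of $\Lambda^s$ is $H^s$ for $0\le s\le N+1$. The operator $\Lambda$ commutes with translations in $z$ and with the reflection. We let it act pointwise in $t$, and as the identity on $\R^3$.

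For $U=(Y,\delta,\nu,\ep)$ write $X=X_*+Y$ and $\mu=\mu_*+\nu$. With $(\cdot,\cdot)$ the inner product of $\X^0$, set
\begin{equation}\label{Psi}
\Psi(U)=\Big(\omega_*\pd_tX+(1+\delta)\big[X+\cA_\mu X+\ep\cQ_\mu(X,X)\big],\ (Y,X_*),\ (Y,\pd_tX_*),\ \ep\Big).
\end{equation}
This map preserves the type, and $\Psi(0)=0$. For a vector field $w$ on $\T\times\mathcal D$ we define the transport operator and the principal part
\[
\cT_w=\omega_*\pd_t+w\cdot\nabla+1,\qquad\cP_w=\cT_w+\Ap .
\]

\begin{prop}[Tameness and derivative splitting]\label{prop:tame}
The map $\Psi$ satisfies the first hypothesis of Theorem~\ref{thm:NM} on the unit ball of $\E^{s_0}$. Let $U\in\E^N$ with $\rho=\|U\|_{\E^{s_0}}<1$, and put $w=(1+\delta)\ep\,v(X)$. Then the first component of $D\Psi(U)(\dot Y,\dot\delta,\dot\nu,\dot\ep)$ is
\begin{equation}\label{split}
\cP_w\dot Y+\Ar\dot Y+\dot\delta Z_1+\dot\nu Z_2+\cE(\dot Y,\dot\delta,\dot\nu)+\dot\ep Z_3,
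\end{equation}
where $Z_1=-\omega_*\pd_tX_*$ and $Z_2=(\pd_\mu\cA_\mu)X_*$. For $3\le s\le N-1$ we have
\begin{equation}\label{Eest}
\begin{gathered}
|\cE(\dot Y,\dot\delta,\dot\nu)|_s\lesssim\rho|\dot Y|_s+\|U\|_{\E^{s+1}}\big(|\dot Y|_3+|\dot\delta|+|\dot\nu|\big),\\
|Z_3|_s\lesssim\langle\|U\|_{\E^{s+1}}\rangle,\qquad[w]_{s+1}\lesssim\|U\|_{\E^{s}}.
\end{gathered}
\end{equation}
\end{prop}

\begin{proof}
We use Lemma~\ref{lem:split}, the product estimate $\|ff'\|_s\lesssim\|f\|_{L^\infty}\|f'\|_s+\|f\|_s\|f'\|_{L^\infty}$, and the embedding $H^2\hookrightarrow L^\infty$. For $s\ge3$ they give
\begin{equation}\label{bil}
\begin{aligned}
\|\cB_\mu(\Sigma,\Sigma')\|_s&\lesssim\|\Sigma\|_s\|\Sigma'\|_3+\|\Sigma\|_3\|\Sigma'\|_s,\\
\|v(\Sigma)\cdot\nabla\Sigma'\|_s&\lesssim\|\Sigma\|_s\|\Sigma'\|_3+\|\Sigma\|_3\|\Sigma'\|_{s+1},
\end{aligned}
\end{equation}
and the first bound also holds for $\pd_\mu\cB_\mu$. The map $\Psi$ is a polynomial in $U$ of degree two in $Y$, and $H^1(\T;H^s)\hookrightarrow C(\T;H^s)$. So~\eqref{bil} yields the first assertion.

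Differentiating~\eqref{Psi} gives~\eqref{split} with $Z_3=(1+\delta)\cQ_\mu(X,X)$ and
\begin{align*}
\cE={}&\big[\delta(1+\cA_{\mu_*})+(1+\delta)\nu\,\pd_\mu\cA_\mu\big]\dot Y+(1+\delta)\ep\big[v(\dot Y)\cdot\nabla X+\cB_\mu(X,\dot Y)+\cB_\mu(\dot Y,X)\big]\\
&+\dot\delta\big[X+\cA_\mu X+\ep\cQ_\mu(X,X)-Z_1\big]+\dot\nu\big[(1+\delta)\big(\pd_\mu\cA_\mu X+\ep\,\pd_\mu\cB_\mu(X,X)\big)-Z_2\big].
\end{align*}
The brackets in the second line vanish at $U=0$, because $Z_1=(1+\cA_{\mu_*})X_*$. Since $X_*$ is smooth and $|\delta|+|\nu|+|\ep|\lesssim\rho$, the bounds~\eqref{Eest} follow from~\eqref{bil} and Lemma~\ref{lem:split}.
\end{proof}

\section{Analysis of steady transport equations and the principal part}\label{sec:transport}

\subsection{Accretivity of the projections}

The projections $\Pi_i$ are nonnegative in $L^2$. We show that they remain nearly so in $H^s$, if normal derivatives are given small weights.

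\begin{lem}[Accretivity]\label{lem:accr}
For each $s\ge0$ there is $\vartheta\in(0,1]$ such that the inner product
\[
\langle f,f'\rangle_s=\sum_{k+l\le s}\vartheta^k\int_{\mathcal D}\pd_r^k\pd_z^lf\cdot\pd_r^k\pd_z^lf'
\]
satisfies $\gamma\langle\Pi_if,f\rangle_s\ge-\frac14\langle f,f\rangle_s$ for all $f\in H^s$ and $i=1,2$.
\end{lem}

\begin{proof}
\textbf{Step 1}: The normal derivative. We claim that, for $\Pi=\Pi_i$,
\begin{equation}\label{normal}
\pd_r\Pi f=\Pi^0\pd_rf+\mathcal C_1\pd_zf+\mathcal C_0f,
\end{equation}
where $\Pi^0$ is a constant orthogonal projection and $\mathcal C_0,\mathcal C_1$ are bounded on every $H^k$ and commute with $\pd_z$.

Write $\Pi_2b=\nabla\varphi$, so that $\Delta\varphi=\dv b$. Then $\pd_r(\pd_r\varphi)=\pd_rb_r+\pd_z(b_z-\pd_z\varphi)$ and $\pd_r(\pd_z\varphi)=\pd_z(\pd_r\varphi)$. This is~\eqref{normal} with $\Pi^0b=b_re_r$.

Next write $\Pi_1a=\mathfrak D\varphi$ and $y=\Pi_1a-a$. The radial derivatives of the diagonal entries of $\mathfrak D\varphi$ are $\mp2\pd_z(\pd_r^2\varphi)$, which have the form $\mathcal C_1\pd_za$. Since $\curl\dv y=0$, we have $\dv y=\nabla\pi+ce_z$ with a constant $c$ and a periodic $\pi$ of mean zero. Testing with $\phi(r)e_z$, where $\phi\in C_c^\infty$, gives $|c|\lesssim\|a\|_0$. Ne\v{c}as' inequality $\|\pi\|_0\lesssim\|\nabla\pi\|_{H^{-1}}$ then gives $\|\pi\|_k\lesssim\|a\|_k$ for all $k\ge0$. The $z$ component of the identity for $\dv y$ reads
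\[
\pd_r(\Pi_1a)_{rz}=\pd_ra_{rz}+\pd_z(\pi-y_{zz})+c .
\]
This proves~\eqref{normal}, with $\Pi^0$ the projection onto the off-diagonal entries.

\textbf{Step 2}: Summation. Let $K^2=\langle f,f\rangle_s$. The terms of $\langle\Pi f,f\rangle_s$ with $k=0$ are nonnegative, since $\Pi$ commutes with $\pd_z$. For $k\ge1$ and $k+l\le s$, identity~\eqref{normal} gives
\[
\|\pd_r^k\pd_z^l\Pi f-\Pi^0\pd_r^k\pd_z^lf\|_0\lesssim\|\pd_z^{l+1}f\|_{k-1}+\|\pd_z^lf\|_{k-1}\lesssim\vartheta^{-(k-1)/2}K,
\]
with constants independent of $\vartheta$. Also $\Pi^0\ge0$ and $\|\pd_r^k\pd_z^lf\|_0\le\vartheta^{-k/2}K$. Hence $\langle\Pi f,f\rangle_s\ge-C\vartheta^{1/2}K^2$, and we take $\vartheta$ small.
\end{proof}

\subsection{Inversion on the adapted spaces}

Let $w\in C(\T;H^{N+1})$ vanish on $\pd\mathcal D$. As in~\cite{ST}, we work in spaces that depend on $w$, namely
\[
\X^s_w=\{f\in\X^s:\cT_wf\in\X^s\}
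\]
with the graph norm. Write $(f,f')_s=\int_\T\langle f,f'\rangle_s\,dt$.

\begin{lem}[Steady transport]\label{lem:transport}
If $[w]_4$ is sufficiently small, depending on $N$, then for $3\le s\le N-1$ the map $\cT_w:\X^s_w\to\X^s$ is an isomorphism, and
\begin{equation}\label{energy}
(\cT_wf,f)_s\ge\tfrac34(f,f)_s-C\,\mathbf 1_{s>3}\,[w]_s|f|_3|f|_s\qquad\text{for all }f\in\X_w^s .
\end{equation}
\end{lem}

\begin{proof}
For $3\le k\le N$ and a spatial derivative $\pd^\beta$ of order at most $k$, the Moser commutator estimate and the Sobolev embeddings give
\begin{equation}\label{comm}
\|[\pd^\beta,w\cdot\nabla]f\|_0\lesssim\|w\|_4\|f\|_k+\mathbf 1_{k>3}\|w\|_k\|f\|_3 .
\end{equation}
Since $w$ vanishes on the boundary, we also have $\int(w\cdot\nabla f)\cdot f=-\frac12\int(\dv w)|f|^2$.

The initial value problem for $\omega_*\pd_tf+w\cdot\nabla f=0$ is solved by characteristics and is well posed in $H^k$. Apply Gr\"onwall's inequality first in $H^3$ and then in $H^k$. It shows that the solution operator over a time $t\ge0$ has norm at most $C_w(1+t)e^{C[w]_4t}$ on $H^k$, where only $C_w$ depends on higher norms of $w$. The term $1$ in $\cT_w$ contributes the factor $e^{-t/\omega_*}$. So for small $[w]_4$, Duhamel's integral from $-\infty$ converges and defines a bounded right inverse of $\cT_w$ on $\X^k$. The $L^2$ energy identity shows that $\cT_w$ is injective on $\X^3_w$.

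If $f\in\X_w^{s+1}$, then $\pd_tf\in\X^s$ and $(\pd_tf,f)_s=0$ by periodicity. Thus~\eqref{energy} follows from~\eqref{comm} and the smallness of $[w]_4$. For general $f\in\X^s_w$ we approximate $\cT_wf$ in $\X^s$ by elements of $\X^{s+1}$ and use the boundedness of $\cT_w^{-1}$.
\end{proof}

\begin{prop}[Existence and estimates for the principal part]\label{prop:principal}
If $[w]_4$ is sufficiently small, depending on $N$, then for $3\le s\le N-1$ the map $\cP_w:\X_w^s\to\X^s$ is an isomorphism, and
\begin{equation}\label{Pest}
|\cP_w^{-1}f|_s\lesssim|f|_s+[w]_s|f|_3 .
\end{equation}
\end{prop}

\begin{proof}
Let $\tau\in[0,1]$ and suppose that $(\cT_w+\tau\gamma\Pi_i)y=f$ with $y\in\X^s_w$. Lemmas~\ref{lem:accr} and~\ref{lem:transport} give $|y|_3\lesssim|f|_3$, and then $|y|_s\lesssim|f|_s+[w]_s|f|_3$. The equation bounds $|\cT_wy|_s$ in the same way. These estimates are uniform in $\tau$, and the space $\X^s_w$ does not depend on $\tau$. By the method of continuity, $\cT_w+\gamma\Pi_i$ is an isomorphism. We now solve for $a$, $b$, and $h$ in turn, using the triangular form in Lemma~\ref{lem:split}.
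\end{proof}

\section{Analysis of the linearization}\label{sec:lin}

We now restore the remaining terms in~\eqref{split}. All functions in this section are of the given type. The operator $\cP_w^{-1}$ preserves the type, by uniqueness.

\begin{thm}[Tame inversion of the derivative]\label{thm:lin}
The map $\Psi$ satisfies the second hypothesis of Theorem~\ref{thm:NM}.
\end{thm}

\begin{proof}
Let $U\in\E^N$ with $\rho=\|U\|_{\E^{s_0}}$ small. By~\eqref{Eest} we have $[w]_4\lesssim\rho$, so Proposition~\ref{prop:principal} applies. Let $F=(f,c_1,c_2,\dot\ep)\in\F^2$. For $\dot Y\in\X^3$, the equation $D\Psi(U)(\dot Y,\dot\delta,\dot\nu,\dot\ep)=F$ is equivalent to
\begin{equation}\label{bord}
\dot Y+\cP_w^{-1}\big(\Ar\dot Y+\dot\delta Z_1+\dot\nu Z_2+\cE(\dot Y,\dot\delta,\dot\nu)\big)=\cP_w^{-1}(f-\dot\ep Z_3),\quad(\dot Y,X_*)=c_1,\quad(\dot Y,\pd_tX_*)=c_2 .
\end{equation}
The left sides define a bounded operator $\mathcal M_U$ on $\X^3\times\R^2$.

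\textbf{Step 1}: Invertibility at $U=0$. Here $w=0$ and $\cE=0$. The operator $\cP_0^{-1}$ maps $\X^4$ into $H^1(\T;H^4)$, since the equation controls the time derivative. This space embeds compactly in $\X^3$, and $\Ar$ maps $\X^3$ into $\X^4$. So $\mathcal M_0$ is a compact perturbation of the identity. An element of its kernel satisfies
\[
(\omega_*\pd_t+1+\cA_{\mu_*})\dot Y-\dot\delta\,\omega_*\pd_tX_*+\dot\nu\,(\pd_\mu\cA_\mu)X_*=0 .
\]
Taking the coefficient of $e^{i(t+z)}$ and using transversality gives $\dot\delta=\dot\nu=0$. Then~\eqref{kernel} and the orthogonality conditions give $\dot Y=0$. Hence $\mathcal M_0$ is invertible.

\textbf{Step 2}: Invertibility for small $U$. For $y\in\X^4$ we have
\[
(\cP_w^{-1}-\cP_0^{-1})y=-\cP_w^{-1}\big(w\cdot\nabla\cP_0^{-1}y\big),\qquad\text{so}\qquad|(\cP_w^{-1}-\cP_0^{-1})y|_3\lesssim\rho|y|_4 .
\]
We apply this with $y=\Ar\dot Y+\dot\delta Z_1+\dot\nu Z_2$. The derivative gained by $\Ar$ pays for the one lost to $w\cdot\nabla$. Together with~\eqref{Eest} for $s=3$, this gives $\|\mathcal M_U-\mathcal M_0\|\lesssim\rho$. For small $\rho$, then, \eqref{bord} has a unique solution, and
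\begin{equation}\label{low}
|\dot Y|_3+|\dot\delta|+|\dot\nu|+|\dot\ep|\lesssim\|F\|_{\F^2}.
\end{equation}

\textbf{Step 3}: Higher regularity. Let $4\le s\le N-1$, $f\in\X^s$, and $\Gamma=\langle\|U\|_{\E^{s+1}}\rangle$. Put $Ty=\cP_w^{-1}\cE(y,0,0)$. By~\eqref{Eest} and~\eqref{Pest},
\[
|Ty|_3\le C\rho|y|_3,\qquad|Ty|_s\le C\rho|y|_s+C\Gamma|y|_3 .
\]
For small $\rho$, the operator $T$ thus has norm at most $1/2$ on $\X^3$, and also on $\X^s$ with the norm $|y|_s+4C\Gamma|y|_3$. Equation~\eqref{bord} says that
\[
\dot Y=(I+T)^{-1}\cP_w^{-1}\big(f-\Ar\dot Y-\dot\delta Z_1-\dot\nu Z_2-\dot\ep Z_3-\cE(0,\dot\delta,\dot\nu)\big).
\]
Since $\Ar$ gains a derivative, induction on $s$ gives $\dot Y\in\X^s$. Using~\eqref{low}, we also get $|\dot Y|_s\lesssim|f|_s+|\dot Y|_{s-1}+\Gamma\|F\|_{\F^2}$. We remove $|\dot Y|_{s-1}$ by interpolation between $\X^3$ and $\X^s$. Finally, we solve~\eqref{split} for $\pd_t\dot Y$ and use the product estimate to obtain
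\[
|\dot Y|_s+|\pd_t\dot Y|_{s-1}\lesssim|f|_s+\langle\|U\|_{\E^{s+1}}\rangle\|F\|_{\F^2}.
\]
This is the required bound from $\F^{s-1}$ to $\E^{s-1}$ for $s_0\le s-1\le M$. The solution operator is a right inverse by construction, and a left inverse by the uniqueness in Step 2.
\end{proof}

\section{Spectral analysis of Couette flow}\label{sec:spec}

We verify the spectral hypotheses as $R\to\infty$ in two regimes. In the \emph{wide regime} $\ell/R$ is fixed. In the \emph{narrow regime} $\ell$ is fixed and satisfies~\eqref{adm}. In both, $r/R$ is bounded above and below on $\mathcal D$.

\subsection{Reduction to a scalar problem}

Let $\varrho=(R/r)^5$. For $j\ne0$ we equip $H^2_0((R,R+\ell);\C)$ with the norm $\|\varphi\|_{(j)}=\|j^2\varphi-\varphi''\|_{L^2}$. Define a compact self-adjoint operator $S_j$ on this space by
\[
\langle S_j\varphi,\phi\rangle_{(j)}=-ij^2\int\big(\varrho\varphi'+\tfrac12\varrho'\varphi\big)\bar\phi,\qquad\text{so that}\quad\langle S_j\varphi,\varphi\rangle_{(j)}=j^2\IM\int\varrho\varphi'\bar\varphi .
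\]
Complex conjugation shows that the spectrum of $S_j$ is symmetric about $0$, with multiplicities. Let $\fs_j=\|S_j\|$.

\begin{lem}[Scalar reduction]\label{lem:red}
Let $\RE\sigma>-1/2$ and $\mu\in\C$. The operator $\sigma+1+\cA_{\mu,0}$ is injective. For $j\neq0$ there are operators $K_j$, holomorphic in $(\sigma,\mu)$ and of norm $O(\langle|\mu|\rangle/R)$ uniformly in $\sigma$ and $j$, such that
\begin{equation}\label{Dj}
D_j(\sigma,\mu)=I+i\mu\chi(\sigma)S_j+K_j(\sigma,\mu)
\end{equation}
has the following properties. Given $X$, let $\psi$ be its stream function and let $\varphi=(r/R)^{1/2}\psi$.
\begin{enumerate}
\item The map $X\mapsto\varphi$ is a bijection from $\ker(\sigma+1+\cA_{\mu,j})$ to $\ker D_j(\sigma,\mu)$, and these kernels consist of smooth functions.
\item For fixed $R,\ell,j$, and locally uniformly in $(\sigma,\mu)$, we have $\|D_j\varphi\|_{(j)}\lesssim\|(\sigma+1+\cA_{\mu,j})X\|_{L^2}$.
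\end{enumerate}
\end{lem}

\begin{proof}
Put $\tau=(1+\sigma)^{-1}$ and $\eta=\beta+G\tau$. Then $|\tau|\le2$ and $\RE\tau>0$, so $|\eta|\ge\beta$. Throughout the proof $\pd_z$ acts as $ij$.

\textbf{Step 1}: Elimination of the stress. Since $g'=-3g/r$, the equation $(\sigma+1+\cA_{\mu,j})X=0$ says that
\begin{equation}\label{abh}
\begin{gathered}
a=\tau\big(\nabla v+(\nabla v)^{\mathrm t}\big),\qquad b=\tau\Big[g\Big(\frac{3v_r}re_r+(1+\tau)\pd_rv+\tau\nabla v_r\Big)+\nabla\zeta\Big],\\
h=\frac{2\tau v_r}{r^3}+\tilde h,\qquad\tilde h=2\kappa^2\tau g\Big[(6+3\tau)\frac{gv_r}r+\tau(1+2\tau)g\pd_rv_r+(1+\tau)\pd_r\zeta\Big].
\end{gathered}
\end{equation}
Because $\dv v=-v_r/r$, the force $\dv a+r^{-1}ae_r-2\tau r^{-2}v_re_r$ equals $\tau(\Delta v+r^{-1}\pd_rv-r^{-2}v_re_r)$. Using also $r^3g=R^3$, we find that~\eqref{ell} becomes
\begin{equation}\label{two}
\eta E^2\psi+Gr\pd_z\tilde h=0,\qquad\eta\dv(r^3\nabla\zeta)+G\tau R^3\big[(2-\tau)\pd_r(v_r/r)+\tau\Delta v_r\big]=0 .
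\end{equation}
Conversely, a solution of~\eqref{two} with the boundary conditions in~\eqref{ell} defines, through~\eqref{abh}, an element of the kernel whose velocity is that solution. If $\psi=0$, then $\zeta=0$ and $X=0$. If $j=0$, then the first equation forces $\psi=0$. Applying regularity for ordinary differential equations to the two equations in turn shows that solutions are smooth.

\textbf{Step 2}: Elimination of the swirl. Write $\zeta=-G\tau^2\eta^{-1}gv_r+\tilde\zeta$. Since $r^3\nabla(gv_r)=R^3(\nabla v_r-3r^{-1}v_re_r)$, the second equation in~\eqref{two} becomes
\[
\eta\dv(r^3\nabla\tilde\zeta)=-2G\tau(1+\tau)R^3\pd_r(v_r/r),\qquad\tilde\zeta=0\text{ on }\pd\mathcal D .
\]
Testing with $\tilde\zeta$ gives $\|\pd_r\tilde\zeta\|_{L^2}\lesssim R^{-1}\|v_r\|_{L^2}$. A direct computation shows that
\[
\tau\big[\tau(1+2\tau)-(1+\tau)G\tau^2/\eta\big]=\tau^2\big[\beta(1+2\tau)+G\tau^2\big]/\eta=\eta\chi(\sigma).
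\]
Therefore $\tilde h=2\kappa^2\eta\,(\chi g^2\pd_rv_r+R^{-1}\mathcal Kv_r)$, where $\mathcal K$ is holomorphic in $\sigma$ and uniformly bounded on $L^2$. With $v_r=-ij\psi$ and~\eqref{mu}, the first equation in~\eqref{two} now reads
\[
E^2\psi+\mu j^2\big(\chi\varrho\psi'+R^{-1}(r/R)\mathcal K\psi\big)=0 .
\]

\textbf{Step 3}: Conclusion. We have $E(r^{-1/2}\varphi)=-r^{-1/2}(j^2-\pd_r^2+\frac34r^{-2})\varphi$ and $|\varrho'|\le5/R$. Hence
\[
\big(j^2-\pd_r^2+\tfrac34r^{-2}\big)^2\varphi+\mu j^2\chi\big(\varrho\varphi'+\tfrac12\varrho'\varphi\big)+\mu j^2R^{-1}\mathcal K'\varphi=0,
\]
with $\mathcal K'$ uniformly bounded on $L^2$. Since $\|\varphi\|_{L^2}\le j^{-2}\|\varphi\|_{(j)}$, the weak form of this equation is $D_j\varphi=0$ with $K_j$ as claimed. This proves the first item.

If instead $(\sigma+1+\cA_{\mu,j})X=f$, then~\eqref{abh} acquires terms that are $O(\|f\|_{L^2})$ in $L^2$. These change $\zeta$ by $O(\|f\|_{L^2})$ in $H^1_0$, and they change the last equation by $O(\|f\|_{L^2})$ in $H^{-2}$. This proves the second item.
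\end{proof}

\subsection{The frequency}

\begin{lem}[Properties of $\chi$]\label{lem:chi}
For every $\beta\in(0,1)$ the function $\omega\mapsto\RE\chi(i\omega)$ has a least positive zero $\omega_0<\sqrt3$, and the following hold.
\begin{enumerate}
\item We have $\chi(i\omega_0)=-i\chi_0\neq0$, and $\frac{d}{d\omega}\arg\chi(i\omega)<0$ at $\omega_0$.
\item For $\omega\ge\omega_0$ we have $|\chi(i\omega)|\le\chi_0(1+\beta^2\omega_0^2)/(1+\beta^2\omega^2)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $x=\omega^2$. The numerator of $\chi(i\omega)$ is $\mathcal N=1+2\beta-\beta x+4i\beta\omega\ne0$. Multiplying out gives
\[
(1+x)^2(1+\beta^2x)^2\RE\chi(i\omega)=P(x):=1+2\beta-(1-\beta+\beta^2+2\beta^3)x+(\beta-3\beta^2-5\beta^3)x^2-\beta^3x^3 .
\]
Since $1-\beta+\beta^2\ge3/4$ and $\beta-3\beta^2\le1/12$, we have $P'\le-1/4$ on $[0,3]$. Also $P(0)>0$ and $P(3)=-2+14\beta-30\beta^2-78\beta^3<0$. So $P$ has exactly one zero $x_0=\omega_0^2$ in $(0,3)$, and it is simple.

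For $x\le3$ we have $\RE\mathcal N>0$. The continuous argument of $\chi(i\omega)$, which starts at $0$, thus stays below $\pi/2$. It must equal $-\pi/2$ at $\omega_0$, and its derivative there is negative because $P'(x_0)<0$. This proves the first item.

For the second, write $|\chi(i\omega)|^2=\Phi(x)(1+\beta^2x)^{-2}$, where
\[
\Phi(x)=\frac{(1+2\beta)^2+(12\beta^2-2\beta)x+\beta^2x^2}{(1+x)^2}.
\]
The function $(1+x)^3\Phi'(x)$ is affine and equals $4\beta^2-10\beta-2<0$ at $x=0$. Hence $\sup_{x\ge x_0}\Phi=\max\{\Phi(x_0),\beta^2\}$. Finally, $(1+x)^2(\Phi(x)-\beta^2)\ge1+(10\beta^2-2\beta)x\ge1-x/10$, which is positive at $x_0$. So the supremum is $\Phi(x_0)$.
\end{proof}

\subsection{The self-adjoint problem}

\begin{prop}[Separation of the top eigenvalue]\label{prop:gap}
In both regimes the following hold for large $R$.
\begin{enumerate}
\item The eigenvalue $\fs_1$ of $S_1$ is simple, and its distance to the rest of the spectrum is at least $cR^{-2/3}$.
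\item There is $\theta_0<1$, independent of $R$, with $\fs_j\le\theta_0\fs_1$ for all $|j|\ge2$.
\item In the wide regime $\fs_1=\fm_*(1-\mathfrak a_1R^{-2/3}+o(R^{-2/3}))$. In the narrow regime $\fs_1=\fs(\ell)+O(R^{-1})$.
\end{enumerate}
\end{prop}

\begin{proof}
We use the variable $x=r-R\in(0,\ell)$ and extend functions by zero to the line. Since $S_{-j}=S_j$, we may take $j\ge1$.

\textbf{Step 1}: The narrow regime. Let $S_j^\flat$ be defined like $S_j$, with $\varrho$ replaced by $1$. Then $\|S_j-S_j^\flat\|\lesssim R^{-1}$, and $\|S^\flat_j\|=\fs(j\ell)/j\le\fm_*/j$ by scaling. In view of~\eqref{adm}, it remains to show that every nonzero eigenvalue $\lambda$ of $S_1^\flat$ is simple.

An eigenfunction solves $\lambda(1-\pd_x^2)^2\varphi=-i\varphi'$, with $\varphi=\varphi'=0$ at both ends. If $\lambda$ is not simple, we can choose $\varphi\ne0$ with $\varphi''(0)=0$. Multiplying by $\bar\varphi'$, integrating, and taking real parts gives $|\varphi''(\ell)|=|\varphi''(0)|=0$. The Fourier transform $\hat\varphi$ is entire and therefore satisfies
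\[
\big(\lambda(1+\xi^2)^2-\xi\big)\hat\varphi(\xi)=c_0+c_1e^{-i\ell\xi}.
\]
Here $c_0$ and $c_1$ are nonzero multiples of $\varphi'''(0)$ and $\varphi'''(\ell)$. Neither vanishes, by uniqueness for the initial value problem. So all roots of the real quartic on the left have the same imaginary part, and hence all four are real. This contradicts Rolle's theorem, since the second derivative of the quartic has no real zero.

\textbf{Step 2}: The wide regime, reduction to a multiplier. Put $y=\varrho^{1/2}\varphi$ and $f=j^2y-y''$. The first two derivatives of $\varrho^{-1/2}$ are $O(R^{-1})$, so
\[
\|\varphi\|_{(j)}^2=(1+O(R^{-1}))\int\varrho^{-1}|f|^2,\qquad\langle S_j\varphi,\varphi\rangle_{(j)}=\int\frac{j^2\xi}{(j^2+\xi^2)^2}|\hat f|^2\,d\xi .
\]
The function $\fm(\xi)=\xi(1+\xi^2)^{-2}$ attains its maximum $\fm_*$ only at $\xi_*=3^{-1/2}$. Since $\varrho\le1$, we get $\fs_j\le(1+O(R^{-1}))\fm_*/j$. The second item will therefore follow from the third.

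Now take $j=1$. By the min-max principle, the $k$th largest eigenvalue of $S_1$ is $\fm_*(1-R^{-2/3}\nu_k)+O(R^{-1})$. Here $\nu_k$ is the $k$th lowest min-max value of $\mathcal J_R(f)/\int\varrho^{-1}|f|^2$ over $f\in(1-\pd_x^2)H^2_0(0,\ell)$, and
\[
\mathcal J_R(f)=R^{2/3}\Big(\int\big(1-\fm/\fm_*\big)|\hat f|^2\,d\xi+\int(\varrho^{-1}-1)|f|^2\,dx\Big).
\]
The first and third items will follow once we show that $\nu_k\to\mathfrak a_k$.

\textbf{Step 3}: The wide regime, passage to the limit. Write $f(x)=R^{-1/6}e^{i\xi_*x}q(R^{-1/3}x)$. We have
\[
1-\fm(\xi)/\fm_*=\tfrac94(\xi-\xi_*)^2+O(|\xi-\xi_*|^3),\qquad\varrho^{-1}-1=(1+x/R)^5-1\ge5x/R,
\]
and $1-\fm/\fm_*$ is comparable to $\min\{(\xi-\xi_*)^2,1\}$. The limiting form is
\[
\mathcal J(q)=\int_0^\infty\big(\tfrac94|q'|^2+5x|q|^2\big)\,dx,\qquad q\in H_0^1(0,\infty).
\]
Its eigenvalues relative to the $L^2$ norm are $\mathfrak a_1<\mathfrak a_2<\cdots$.

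For the upper bound, take $y=(1+\xi_*^2)^{-1}R^{-1/6}e^{i\xi_*x}q_0(R^{-1/3}x)$ with $q_0$ in a $k$-dimensional subspace of $C_c^\infty(0,\infty)$. Then $q\to q_0$ in $C_c^\infty$. By dominated convergence, $\mathcal J_R(f)\to\mathcal J(q_0)$ and $\int\varrho^{-1}|f|^2\to\|q_0\|^2_{L^2}$. Hence $\limsup\nu_k\le\mathfrak a_k$.

For the lower bound, consider a sequence with $R\to\infty$, $\int\varrho^{-1}|f|^2=1$, and $\mathcal J_R(f)$ bounded. Then $\|q\|_{L^2}\to1$, the functions $q$ vanish for $x<0$, and
\[
\int\min\{\xi^2,R^{2/3}\}|\hat q|^2\,d\xi+\int x|q|^2\,dx\lesssim1 .
\]
By the Kolmogorov--Riesz theorem a subsequence converges in $L^2(\R)$ to some $q_0$. Fatou's lemma shows that $q_0\in H^1(\R)$, so $q_0\in H^1_0(0,\infty)$, and that $\mathcal J(q_0)\le\liminf\mathcal J_R(f)$. Apply this to the first $k$ orthonormal eigenfunctions of the quotient and to their linear combinations. The limits span a $k$-dimensional space, and so $\liminf\nu_k\ge\mathfrak a_k$.
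\end{proof}

\subsection{Synthesis of spectral analysis}

\begin{thm}[Verification of the spectral hypotheses]\label{thm:spec}
In both regimes, for large $R$, there is a pair
\[
(\omega_*,\mu_*)=\big(\omega_0,(\chi_0\fs_1)^{-1}\big)+O(R^{-1})
\]
that satisfies the spectral hypotheses. Moreover, there is $c>0$, independent of $R$, such that for $\mu_*<\mu<\mu_*+c$ the operator $\sigma+1+\cA_{\mu,1}$ has a nontrivial kernel for some $\sigma$ with $\RE\sigma>0$.
\end{thm}

\begin{proof}
\textbf{Step 1}: The critical point. Let $\mu_0=(\chi_0\fs_1)^{-1}$, which is bounded above and below uniformly in $R$. We work in a small polydisc about $(i\omega_0,\mu_0)$ whose size is independent of $R$. There
\[
D_1=I+i\mu\chi\,\tilde S,\qquad\tilde S=S_1+(i\mu\chi)^{-1}K_1=S_1+O(R^{-1}).
\]
By Proposition~\ref{prop:gap} and the symmetry of the spectrum, $-\fs_1$ is a simple eigenvalue of $S_1$ with a gap much larger than $R^{-1}$. Analytic perturbation theory~\cite{K} provides a simple eigenvalue $\lambda(\sigma,\mu)=-\fs_1+O(R^{-1})$ of $\tilde S$, with a rank one Riesz projection $Q(\sigma,\mu)$. Both are holomorphic. Put
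\[
\Theta=1+i\mu\chi(\sigma)\lambda(\sigma,\mu),\qquad\Theta_0=1-i\mu\chi(\sigma)\fs_1 .
\]
Then $QD_1=\Theta Q$. By Cauchy's estimates, $\Theta-\Theta_0=O(R^{-1})$ in $C^1$ on a smaller polydisc.

Lemma~\ref{lem:chi} shows that at $(i\omega_0,\mu_0)$
\[
\Theta_0=0,\qquad\pd_\mu\Theta_0=-1/\mu_0,\qquad\RE\pd_\sigma\Theta_0=-\RE(\chi'/\chi)=-\tfrac{d}{d\omega}\arg\chi(i\omega)>0 .
\]
Thus the map $(\omega,\mu)\mapsto\Theta_0(i\omega,\mu)$ from $\R^2$ to $\C$ has a uniformly nondegenerate zero. It follows that $\Theta(i\omega,\mu)$ has a nondegenerate real zero $(\omega_*,\mu_*)$ within $O(R^{-1})$ of it. There $\ker D_1$ is the eigenspace of $\lambda$, so Lemma~\ref{lem:red} gives simplicity.

We may also solve $\Theta(\sigma(\mu),\mu)=0$ on an interval about $\mu_*$ of uniform length. On it, $\RE\sigma'=-\RE(\pd_\mu\Theta/\pd_\sigma\Theta)>0$. This proves the last assertion.

\textbf{Step 2}: Transversality. Suppose that
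\[
(i\omega_*+1+\cA_{\mu_*,1})X'+(i\dot\omega+\dot\mu\,\pd_\mu\cA_{\mu,1})X_\circ=0 .
\]
For real $\epsilon$ put $(\sigma_\epsilon,\mu_\epsilon)=(i\omega_*+i\epsilon\dot\omega,\mu_*+\epsilon\dot\mu)$ and $X_\epsilon=X_\circ+\epsilon X'$. Then $(\sigma_\epsilon+1+\cA_{\mu_\epsilon,1})X_\epsilon=O(\epsilon^2)$. By Lemma~\ref{lem:red}, the corresponding function $\varphi_\epsilon$ satisfies $D_1\varphi_\epsilon=O(\epsilon^2)$, and hence $\Theta Q\varphi_\epsilon=O(\epsilon^2)$ at $(\sigma_\epsilon,\mu_\epsilon)$. Since $Q\varphi_\epsilon\to\varphi_0\ne0$, we get $\Theta(\sigma_\epsilon,\mu_\epsilon)=O(\epsilon^2)$. The zero is nondegenerate, so $\dot\omega=\dot\mu=0$.

\textbf{Step 3}: Nonresonance. Lemma~\ref{lem:red} covers $j=0$. For $j\neq0$ and $(m,j)\notin\{\pm1\}^2$, it suffices to bound the inverse of $I+i\mu_*\chi(im\omega_*)S_j$ uniformly in $m$, $j$, and $R$, because $\|K_j\|\lesssim R^{-1}$. There are three cases.
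\begin{itemize}
\item If $m=0$, then $\chi(0)$ is real and the inverse has norm at most $1$.
\item If $|m|=1$ and $|j|\ge2$, then $\mu_*|\chi(\pm i\omega_*)|\fs_j\le\theta_0+O(R^{-1})$ by Proposition~\ref{prop:gap}.
\item If $|m|\ge2$, then $|m|\omega_*\ge3\omega_0/2$ and $\fs_j\le\fs_1$. Lemma~\ref{lem:chi} gives
\[
\mu_*|\chi(im\omega_*)|\fs_j\le\frac{1+\beta^2\omega_0^2}{1+\frac94\beta^2\omega_0^2}+O(R^{-1}).
\]
\end{itemize}
In the last two cases the Neumann series converges uniformly for large $R$.
\end{proof}

\section{Conclusion}\label{sec:concl}

\subsection{Abstract construction}

The following result holds for every geometry and every viscosity ratio.

\begin{thm}[Bifurcation from a simple crossing]\label{thm:abstract}
Let $\beta\in(0,1)$ and $R,\ell>0$. If $(\omega_*,\mu_*)$ satisfies the spectral hypotheses and $W_*=(R\mu_*/2G)^{1/2}$, then $(W_*,\omega_*)$ is a bifurcation point.
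\end{thm}

\begin{proof}
Fix a type and $k\ge4$, and take $s_0=k$. By Proposition~\ref{prop:tame} and Theorem~\ref{thm:lin}, we may apply Theorem~\ref{thm:NM} to $\Psi$. For small $\ep$ put
\[
(Y(\ep),\delta(\ep),\nu(\ep),\ep)=\Psi^{-1}(0,0,0,\ep).
\]
This is a $C^1$ curve in $\E^{n-2}\hookrightarrow\E^k$ that passes through $0$. Set $\omega=\omega_*/(1+\delta)$, $\mu=\mu_*+\nu$, and $X=X_*+Y$. The first component of~\eqref{Psi} gives
\[
\omega\pd_tX+X+\cA_\mu X+\ep\cQ_\mu(X,X)=0 .
\]
Hence $\Sigma(t)=\ep X(\omega t)$ solves~\eqref{main} with $W=(R\mu/2G)^{1/2}$.
\end{proof}

\subsection{PDE construction}\label{sec:pde}

\begin{proof}[Proof of Theorems~\ref{T1} and~\ref{T2}]
The settings of the two theorems are the wide and narrow regimes of Section~\ref{sec:spec}. Theorems~\ref{thm:spec} and~\ref{thm:abstract} give a bifurcation point with $\omega_*=\omega_0+O(R^{-1})$ and
\[
W_*^2=\frac{R}{2G\chi_0\fs_1}\big(1+O(R^{-1})\big).
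\]
The stated formulas follow from the third item of Proposition~\ref{prop:gap} and the identity $\ell/R=(R_2-R_1)/R_1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C3}]
Take a solution given by Theorem~\ref{T1}, with $k$ large and $\ep\neq0$ small. Then $\Sigma\in C(\R;H^k)$, and~\eqref{main} gives $\pd_t\Sigma\in C(\R;H^{k-1})$. By Lemma~\ref{lem:split}, the velocity is one derivative smoother in space. The left side of the first equation in~\eqref{mom} is curl free by~\eqref{ell}, so it is the gradient of a pressure. Undoing the changes of variables in Section~\ref{sec:reform} gives a classical solution of~\eqref{OB}.

The stream function is $\ep$ times that of $X_*$, up to an error $O(\ep^2)$. So the flow depends on both $t$ and $z$. The conformation tensor of Couette flow is uniformly positive definite, since its $(r,\theta)$ block has positive trace and determinant at least $1$. The same is then true of $C$ for small $\ep$. This proves the first item.

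For the second, let $\mu_\infty=(\chi_0\fm_*)^{-1}$, which is the limit of $\mu_*$ in the wide regime, and let $c$ be as in Theorem~\ref{thm:spec}. Given $W$, choose the axial wavenumber so that $R=2GW^2/(\mu_\infty+c/2)$. If $W$ is large, then so is $R$, and $\mu=\mu_\infty+c/2$ lies in $(\mu_*,\mu_*+c)$. Theorem~\ref{thm:spec} and Lemma~\ref{lem:red} then provide a smooth growing mode.
\end{proof}

\end{document}
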